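\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[Symmetric products of ALR via path metrics]
{Symmetric products of absolute Lipschitz retracts\\via path metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kovalev's theorem that the $Q$th symmetric product of
an absolute $\lambda$-Lipschitz retract is an absolute
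$(3Q-2)\lambda$-Lipschitz retract. The retraction is obtained by extending one
single-valued map, defined on a subset of a graph with its path metric. The
argument allows any factor greater than $2Q-1$ in place of $3Q-2$. It also
applies to spaces of subsets with at most $n\ge2$ points, where any factor
greater than $3n-3$ replaces $6n-5$. Finally, we show that linear growth in $Q$
is unavoidable, and that the threshold $2Q-1$ is sharp for $Q=2$.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(X,d)$ and a positive integer $Q$, the \emph{symmetric
product} $\Q_Q(X)$ is the set of tuples $\lb x_1,\dots,x_Q\rb$ of points of $X$,
where the order of the entries is ignored and their multiplicities are retained.
Distances are measured by the best matching of the entries:
\[
\G\bigl(\lb x_1,\dots,x_Q\rb,\lb y_1,\dots,y_Q\rb\bigr)
=\min_{\sigma\in S_Q}\max_{1\le k\le Q} d(x_k,y_{\sigma(k)}).
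\]
Maps into $\Q_Q(\R^n)$ are the $Q$-valued functions of
Almgren~\cite{Almgren,DeLellisSpadaro}.

A nonempty metric space $Z$ is called an \emph{absolute $\lambda$-Lipschitz
retract} if, whenever $Z$ is a subspace of a metric space $M$, some
$\lambda$-Lipschitz map $M\to Z$ fixes every point of $Z$. We omit $\lambda$
when its value is unimportant. For instance, one can take $\lambda=1$ for the
space $\ell_\infty(I)$ of bounded real functions on a set $I$.

Whether this property passes from $X$ to $\Q_Q(X)$ was a question of
De Pauw~\cite[Problem 1.4]{AIMPL}; see
also~\cite[Question 3.3.9]{BouafiaDePauwGoblet}.
Kovalev~\cite[Theorem 1.1]{Kovalev} recently showed that it does, with the
constant multiplied by $3Q-2$. The purpose of this note is to give a simpler
proof, which also yields a smaller constant.

\begin{theorem}\label{thm:main}
Let $X$ be an absolute $\lambda$-Lipschitz retract. For every $\mu>2Q-1$, the
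space $\Q_Q(X)$ is an absolute $\mu\lambda$-Lipschitz retract. In particular,
it is an absolute $(3Q-2)\lambda$-Lipschitz retract.
\end{theorem}

The last assertion follows from the first because $3Q-2>2Q-1$ for $Q\ge2$, while
$\Q_1(X)=X$.

Before~\cite{Kovalev}, the absolute Lipschitz retract property of $\Q_Q(X)$ was
known under dimension assumptions. For $X=\R^n$ it follows from Almgren's
embedding and retraction~\cite[Theorem 2.1]{DeLellisSpadaro}.
Goblet~\cite{Goblet} obtained it for complete weakly convex geodesic spaces of
finite Nagata dimension. The proof in~\cite{Kovalev} reduces to
$X=\ell_\infty(I)$ and encodes the gaps between order statistics in each
coordinate as a point of a product of metric stars modulo $S_Q$. It then shows
that this quotient is an absolute Lipschitz retract, by means of a family of
sign tests, a consistency threshold, and a compactness argument.

The \emph{finite subset space} $X(n)$ consists of the sets $A\subset X$ with
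$1\le|A|\le n$ and carries the Hausdorff metric $d_H$. A second reconstruction
theorem is used in~\cite[Theorem 1.3]{Kovalev} to prove that $X(n)$ inherits the
absolute Lipschitz retract property, with the factor $6n-5$. Our proof covers
this case after the replacement of one lemma.

\begin{theorem}\label{thm:finite}
Let $X$ be an absolute $\lambda$-Lipschitz retract and let $n\ge2$. For every
$\mu>3n-3$, the space $X(n)$ is an absolute $\mu\lambda$-Lipschitz retract.
\end{theorem}

The idea is to let the extension property of $X$ produce the retraction. Given
$M\supset\Q_Q(X)$, assign to each $p\in M$ an almost nearest tuple $A_p$. This
assignment need not be continuous. We regard the entries of the tuples $A_p$ as
the vertices of a graph lying over $M$, in which matched entries of $A_p$ and
$A_q$ are joined by an edge of length $d(p,q)$. Every Lipschitz map from this
graph to $X$ gives a Lipschitz map from $M$ to $\Q_Q(X)$. So it suffices to check
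that the tautological map, which sends each entry to itself, is Lipschitz on the
part of the graph over $\Q_Q(X)$, and then to extend it. The check is an estimate
for a finite sequence of real numbers. The constant $2Q-1$ counts $Q$ intervals
and the $Q-1$ gaps between them.

Several ingredients have precedents. Almost nearest points are the usual starting
point of Whitney-type extensions. The fact that small steps cannot lead out of a
cluster of a tuple is familiar from the theory of $Q$-valued maps;
see~\cite{DeLellisGrisantiTilli} and~\cite[\S1.2]{DeLellisSpadaro}. Order
statistics are used in~\cite{Kovalev}. A path pseudometric on a single finite set
appears in~\cite[\S2]{KovalevClustering}, where it gives
$(2n-1)$-Lipschitz retractions between finite subset spaces of $\ell_\infty(I)$.
For maps with convex values, \cite[\S3]{KovalevConvex} reduces extension to
single-valued problems on finite trees, following Fefferman and Shvartsman. We
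have not found the graph of Section~\ref{sec:main} in earlier work.

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:finite} adapts it to
Theorem~\ref{thm:finite}. Section~\ref{sec:questions}, which is independent of
these proofs, gives lower bounds. They show that the constant cannot be chosen
independently of $Q$, a possibility left open in~\cite[Question 6.2]{Kovalev}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be an absolute $\lambda$-Lipschitz retract. We recall two standard facts.

The first is the \emph{extension property}~\cite[Proposition
1.2]{BenyaminiLindenstrauss}: if $(W,\rho)$ is a pseudometric space and
$W_0\subset W$ is nonempty, then every $L$-Lipschitz map $f\colon W_0\to X$ has a
$\lambda L$-Lipschitz extension $W\to X$. To see this, embed $X$ isometrically in
some $\ell_\infty(I)$, extend each coordinate $f_i$ by McShane's formula
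$w\mapsto\inf_{v\in W_0}(f_i(v)+L\rho(v,w))$, and compose with a
$\lambda$-Lipschitz retraction of $\ell_\infty(I)$ onto $X$.

The second is that $\Q_Q(X)$ is complete. Indeed, $X$ is a retract of its
completion, so it is complete. A Cauchy sequence in $\Q_Q(X)$ has a subsequence
with summable consecutive distances. If its terms are labeled successively by
optimal matchings, then the entries with each fixed label converge in $X$.

\begin{lemma}\label{lem:intervals}
Let $t_0,\dots,t_m$ be real numbers with $|t_j-t_{j-1}|\le\delta$ for
$1\le j\le m$, where $\delta\ge0$. If they are covered by $N$ intervals of total
length $s$, then $|t_m-t_0|\le s+(N-1)\delta$.
\end{lemma}

\begin{proof}
The union of the intervals $[t_j-\delta/2,t_j+\delta/2]$ is connected, so its
length is at least $|t_m-t_0|+\delta$. It is covered by the $N$ given intervals
after each of them is extended by $\delta/2$ at both ends. Hence its length is at
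most $s+N\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $x\in A$ when $x$ is an entry of the tuple $A$.

\begin{lemma}\label{lem:chain}
Suppose that $A_0,\dots,A_m\in\Q_Q(X)$ are pairwise at distance at most $\delta$,
and that points $x_j\in A_j$ satisfy $d(x_{j-1},x_j)\le\delta$ for $1\le j\le m$.
Then $d(x_0,x_m)\le(2Q-1)\delta$.
\end{lemma}

\begin{proof}
List the distances from $x_0$ to the entries of a tuple $A$ as
$r_1(A)\le\dots\le r_Q(A)$. Each $r_k$ is $1$-Lipschitz, since a matching carries
the $k$ entries of $A$ nearest to $x_0$ to $k$ entries of $B$ within distance
$r_k(A)+\G(A,B)$ of $x_0$. So, for fixed $k$, the numbers
$r_k(A_0),\dots,r_k(A_m)$ lie in an interval of length $\delta$. These $Q$
intervals cover the numbers $t_j=d(x_0,x_j)$, and Lemma~\ref{lem:intervals} gives
$t_m\le Q\delta+(Q-1)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
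Let $(M,d_M)$ be a metric space containing $Z=\Q_Q(X)$, and put
$\kappa=\mu/(2Q-1)>1$. Being complete, $Z$ is closed in $M$. Hence for each
$p\in M$ we can choose $A_p\in Z$ with
\begin{equation}\label{eq:nearest}
d_M(p,A_p)\le\kappa\dist(p,Z).
\end{equation}
In particular, $A_p=p$ for $p\in Z$.

\textsc{Step 1: the graph.} Take the vertex set
\[
W=\{(p,x):p\in M,\ x\in A_p\},
\]
and join $(p,x)$ to $(q,y)$ by an edge of length $d_M(p,q)$ whenever
\begin{equation}\label{eq:edge}
d(x,y)\le\G(A_p,A_q).
\end{equation}
This graph is connected, because for any $z\in X$ the vertex
$(\lb z,\dots,z\rb,z)$ is joined to all others. The infimum of the lengths of
finite paths between two vertices is therefore a pseudometric $\rho$ on $W$.

\textsc{Step 2: Lipschitz bound.} Let $W_0=\{(p,x)\in W:p\in Z\}$. We claim that
the map $f\colon W_0\to X$ given by $f(p,x)=x$ is $\mu$-Lipschitz with respect to
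$\rho$.

Consider a path $(p_0,x_0),\dots,(p_m,x_m)$ in $W$ with $p_0,p_m\in Z$, and let
$\ell=\sum_{j=1}^m d_M(p_{j-1},p_j)$ be its length. For $i\le j$,
apply~\eqref{eq:nearest} with the bounds $\dist(p_i,Z)\le d_M(p_0,p_i)$ and
$\dist(p_j,Z)\le d_M(p_j,p_m)$ to obtain
\[
\G(A_{p_i},A_{p_j})
\le\kappa\,d_M(p_0,p_i)+d_M(p_i,p_j)+\kappa\,d_M(p_j,p_m)\le\kappa\ell.
\]
By~\eqref{eq:edge}, this also gives $d(x_{j-1},x_j)\le\kappa\ell$ for
$1\le j\le m$. Lemma~\ref{lem:chain} with $\delta=\kappa\ell$ yields
$d(x_0,x_m)\le(2Q-1)\kappa\ell=\mu\ell$. The claim follows by taking the infimum
over paths.

\textsc{Step 3: the retraction.} Extend $f$ to a $\mu\lambda$-Lipschitz map
$F\colon W\to X$, and define $R\colon M\to Z$ by
\[
R(p)=\lb F(p,x_1),\dots,F(p,x_Q)\rb,
\qquad\text{where }A_p=\lb x_1,\dots,x_Q\rb.
\]
If $p\in Z$, then $R(p)=A_p=p$. Given $p,q\in M$, label
$A_p=\lb x_1,\dots,x_Q\rb$ and $A_q=\lb y_1,\dots,y_Q\rb$ so that
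$d(x_k,y_k)\le\G(A_p,A_q)$ for all $k$. Then $(p,x_k)$ and $(q,y_k)$ are joined
by an edge of length $d_M(p,q)$, and so
\[
\G(R(p),R(q))\le\max_k d\bigl(F(p,x_k),F(q,y_k)\bigr)
\le\mu\lambda\,d_M(p,q).\qedhere
\]
\end{proof}

\section{Finite subset spaces}\label{sec:finite}

Order statistics are not continuous for the Hausdorff metric, so
Lemma~\ref{lem:chain} needs a substitute.

\begin{lemma}\label{lem:chain-sets}
Let $n\ge2$. Suppose that $A_0,\dots,A_m\in X(n)$ are pairwise at distance at most
$\delta$, and that points $x_j\in A_j$ satisfy $d(x_{j-1},x_j)\le\delta$ for
$1\le j\le m$. Then $d(x_0,x_m)\le(3n-3)\delta$.
\end{lemma}

\begin{proof}
Let $t_j=d(x_0,x_j)$. We may assume that $t_m>\delta$. The first index $i$ with
$t_i>\delta$ satisfies $t_i\le2\delta$. Choose $a\in A_i$ with
$d(x_0,a)\le\delta$, and note that $a\ne x_i$.

Every $x_j$ is within $\delta$ of some $b\in A_i$. If $b\in\{a,x_i\}$, then
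$t_j\in[0,3\delta]$. Otherwise $b$ is one of at most $n-2$ remaining points, and
$t_j$ lies in the interval of length $2\delta$ centered at $d(x_0,b)$. Thus the
numbers $t_j$ are covered by at most $n-1$ intervals of total length at most
$(2n-1)\delta$. Lemma~\ref{lem:intervals} gives
$t_m\le(2n-1)\delta+(n-2)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $X$ is complete, so is the space of its nonempty compact subsets. The space
$Z=X(n)$ is closed there, because a set containing $n+1$ distinct points is at
positive distance from $X(n)$. Hence $Z$ is closed in any metric space
$M\supset Z$, and we can choose sets $A_p$ satisfying~\eqref{eq:nearest} with
$\kappa=\mu/(3n-3)$.

Steps~1 and~2 of the preceding proof apply with $d_H$ in place of $\G$, the
singleton $\{z\}$ in place of $\lb z,\dots,z\rb$, and Lemma~\ref{lem:chain-sets}
in place of Lemma~\ref{lem:chain}. We obtain a $\mu\lambda$-Lipschitz map
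$F\colon W\to X$ such that $F(p,x)=x$ for $p\in Z$. The formula
\[
R(p)=\{F(p,x):x\in A_p\}
\]
defines a retraction of $M$ onto $Z$. Let $p,q\in M$. For each $x\in A_p$ there
is $y\in A_q$ with $d(x,y)\le d_H(A_p,A_q)$. The vertices $(p,x)$ and $(q,y)$ are
adjacent, so $F(p,x)$ is within $\mu\lambda\,d_M(p,q)$ of $R(q)$. By symmetry,
$d_H(R(p),R(q))\le\mu\lambda\,d_M(p,q)$.
\end{proof}

\section{Lower bounds and open questions}\label{sec:questions}

Let $V=\ell_\infty(I)$. For $|I|\ge2$ and $Q\ge2$, the constant of $\Q_Q(V)$ is at
least $2$ by~\cite[Proposition 6.1]{Kovalev}. Larger bounds come from contracting
loops. The following lemma is a form of the fact that the filling radius of a
circle is one sixth of its length~\cite{Katz}.

\begin{lemma}\label{lem:loop}
In an absolute $\lambda$-Lipschitz retract $Z$, every $1$-Lipschitz loop
$\gamma\colon\R/6\mathbb Z\to Z$ is null-homotopic within the closed
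$\lambda$-neighborhood of its image.
\end{lemma}

\begin{proof}
Embed $Z$ isometrically in some $\ell_\infty(J)$. The closed unit balls of
$\ell_\infty(J)$ centered at $\gamma(0)$, $\gamma(2)$, $\gamma(4)$ cover the loop.
Their centers are pairwise at distance at most $2$, so the coordinatewise midrange
$o$ of the centers lies in all three balls. By convexity, the linear homotopy from
$\gamma$ to $o$ stays in the union of the balls. Compose it with a
$\lambda$-Lipschitz retraction onto $Z$.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $Q\ge2$ and that $\Q_Q(V)$ is an absolute $\lambda$-Lipschitz retract.
\begin{enumerate}
\item[(a)] If $|I|\ge2$, then $\lambda\ge3Q/4$.
\item[(b)] If $I$ is infinite and $Q=2$, then $\lambda\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Identify a coordinate plane of $V$ with $\mathbb C$, and let
$\pi\colon V\to\mathbb C$ be the coordinate projection. Let
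$w\colon\R/6Q\mathbb Z\to\mathbb C$ traverse the boundary of the square
$[-3Q/4,3Q/4]^2$ counterclockwise at unit speed. Then
\[
\gamma(t)=\lb w(t),w(t+6),\dots,w(t+6(Q-1))\rb
\]
is a $1$-Lipschitz loop of period $6$. Consider the continuous function
$P(\lb x_1,\dots,x_Q\rb)=\prod_k\pi(x_k)$. The increment of the argument of
$P\circ\gamma$ over $[0,6]$ equals that of $w$ over $[0,6Q]$, which is $2\pi$. If
$\lambda<3Q/4$, then $P$ has no zeros within distance $\lambda$ of the image of
$\gamma$. This contradicts Lemma~\ref{lem:loop}.

(b) Choose a dense family $(s_i)_{i\in I}$ in the circle $C=\R/12\mathbb Z$, and
define $u_t\in V$ by $u_t(i)=3-d_C(t,s_i)$. The map $t\mapsto u_t$ is
$1$-Lipschitz, with $\|u_t\|=3$ and $u_{t+6}=-u_t$. So
$\gamma(t)=\lb u_t,-u_t\rb$ is a $1$-Lipschitz loop of period $6$. If $\lambda<3$,
then every pair within distance $\lambda$ of the image of $\gamma$ has distinct
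entries. Ordered pairs of distinct points form a double cover of the space of such
unordered pairs, and the lift $(u_t,-u_t)$, $0\le t\le6$, of $\gamma$ is not
closed. Again this contradicts Lemma~\ref{lem:loop}.
\end{proof}

Together with Theorem~\ref{thm:main}, part (a) shows that the optimal constant of
$\Q_Q(V)$, understood as the infimum of admissible $\lambda$, grows linearly in
$Q$ when $|I|\ge2$. Part (b) shows that it equals $3$ when $Q=2$ and $I$ is
infinite.

\begin{question}
Let $I$ be infinite and $Q\ge3$. The optimal constant of $\Q_Q(V)$ lies between
$3Q/4$ and $2Q-1$. Is it equal to $2Q-1$?
\end{question}

\begin{question}
Let $I$ be infinite. By~\cite[Proposition 6.4]{Kovalev} and
Theorem~\ref{thm:finite}, the optimal constant of $V(n)$ lies between $n-2$ and
$3n-3$. Is it asymptotic to $cn$ for some $c$, and if so, what is $c$?
\end{question}

\section*{AI use disclosure}

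The arguments and the text of this note were produced by Claude, an AI model made
by Anthropic.

\end{document}
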